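\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}
\begin{titlepage}
\title{Local Motions of Curves, Closed Curves and Soliton Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Every system of $m$ evolution equations is shown to govern $m$ curvatures of a curve that moves, with an explicit local velocity, in a flat space $V_{m+2}$ of any signature. Periodic solutions are carried by closed curves, and entire soliton hierarchies become commuting flows of closed curves. The dimension $m+2$ is optimal. In $V_{m+1}$ the analytic equations that keep curves closed are exactly those given by local motions, up to one exceptional flow. Among the homogeneous polynomial scalar soliton equations, only the mKdV hierarchy is of this kind.
\end{abstract}
\end{titlepage}

The geometry of curves and the theory of solitons have been linked since Hasimoto reduced the motion of a vortex filament to the nonlinear Schr\"odinger (NLS) equation \cite{HAS}. The modified Korteweg--de Vries (mKdV) and NLS hierarchies were later obtained from inextensible motions that are \emph{local}: the velocity at a point depends on finitely many derivatives of the curvatures at that point \cite{LAM,GP,LP}.

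G\"urses \cite{GUR} gave a much wider correspondence. In a Euclidean or Minkowskian three space the curvature and torsion evolve by $(k,\tau)_{\sigma}=\mathcal R(p,q)$, where $p,q$ are the normal velocities and $\mathcal R$ is an integro-differential operator. The choice $(p,q)=\mathcal R^{-1}F$ gives any two-component system $(k,\tau)_\sigma=F$, and plane curves give any scalar equation. The price is that $\mathcal R^{-1}$ requires integration along the curve. The velocity is nonlocal, and nothing guarantees that a closed curve stays closed.

Local motions have also been found for particular hierarchies in higher dimensions \cite{DS,SW2}, in other Klein geometries \cite{CQ} and for null curves \cite{MN}. Motions preserving constant curvature or torsion are treated in \cite{SR}, and integrable plane flows of third order in \cite{IVE}. The equation induced by a given invariant motion can be computed in general \cite{OLV2}. As far as we know, the converse problem has remained open: which equations come from local motions, or from closed curves?

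In this work we answer both questions. With one dimension more than in \cite{GUR}, every equation comes from a local motion (result A), and periodic solutions come from closed curves (result B). In particular two-component systems are realized by strings in four dimensional Minkowski space, the setting proposed at the end of \cite{GUR}. Without the extra dimension we determine all the equations that keep curves closed (result C). The KdV and AKNS flows are not among them (result D).

The results closest to B concern the first curvature alone. It can be prescribed along a closed curve \cite{WAS,GR1}, and kept constant in one-parameter families \cite{GR2}. All the curvatures can be prescribed approximately, if the parametrization is free \cite{MS1}. We prescribe all curvatures but the last, exactly, as functions of arclength and in infinite dimensional families. Several of our tools come from elsewhere. The inversion of an underdetermined linear operator by a differential operator is Gromov's idea \cite[2.3.8]{GRO}. Regular controls and semigroups of rigid motions come from control theory \cite{SON,BJKS}. Gaining flexibility by inserting loops is familiar from the topology of spaces of curves \cite{MS2}. The relation of invariant null Lagrangians to Lie algebra cohomology is studied in \cite{AP}.

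\bigskip

Let $V_n$ be a flat space with metric $\mathrm{diag}(\epsilon_1,\dots,\epsilon_n)$, $\epsilon_i=\pm1$. Let $G$ be the identity component of its isometry group, $\g$ its Lie algebra and $d=n(n+1)/2=\dim\g$. A curve $x(s)$ with curvatures $k_1,\dots,k_{n-1}$ is a solution $g=(x;e_1,\dots,e_n)\in G$ of the Serret--Frenet equations
\begin{equation}
x_s=e_1,\qquad e_{i,s}=k_i\,e_{i+1}-\epsilon_{i-1}\epsilon_i\,k_{i-1}\,e_{i-1},\qquad e_0=e_{n+1}=0. \label{sf}
\end{equation}
The curvatures may change sign. Where $k_1\cdots k_{n-2}\ne0$, the curve determines the frame up to signs. The equations of \cite{GUR} are the case $n=3$ with metric $\mathrm{diag}(1,\epsilon,\epsilon)$, $k_1=k$, $k_2=\tau$ and binormal $-e_3$.

Let $L_{0j}\in\g$ be the translation along the $j$th axis. For $1\le i<j$ let $L_{ij}$ be the rotation or boost $e_i\mapsto e_j$, $e_j\mapsto-\epsilon_i\epsilon_je_i$. Put $L_i=L_{i,i+1}$. Then (\ref{sf}) reads $g_s=gA$ with $A=L_0+\sum k_iL_i$. With $k_0=1$ we have
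\begin{equation}
[A,L_{ij}]=\pm k_{i-1}L_{i-1,j}\pm k_iL_{i+1,j}\pm k_{j-1}L_{i,j-1}\pm k_jL_{i,j+1}. \label{com}
\end{equation}
Here $L_{ii}=L_{i,n+1}=0$, and the first two terms are absent if $i=0$. Write $D$ for the total derivative in $s$, and put
\[
\nabla X=DX+[A,X],\qquad\mbox{so that}\qquad D(\Ad_gX)=\Ad_g\nabla X .
\]

An inextensible motion is given by $g_\sigma=gX$. The translation part of $X$ is the velocity, written in the frame. The curvatures obey $k_{i,\sigma}=F_i$ exactly when the compatibility condition
\begin{equation}
\nabla X=F\cdot L,\qquad F\cdot L=\sum_iF_iL_i , \label{zc}
\end{equation}
holds. A function is called local if it is a smooth function of finitely many of the $D^jk_i$. The motion is local if $X$ is. The curve is closed if $g$ is periodic in $s$.

Now let $n=m+2\ge3$. We put $\kappa=(k_1,\dots,k_m)$, $u=k_{n-1}$ and $L=L_{n-1}$. The function $\kappa$ will be given, and $u$ is at our disposal. We need the following spanning property.

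\medskip\noindent
\emph{If $\kappa$ is continuous and $k_1\cdots k_m\neq0$ on an open interval $I$, then there is a $u\in C_c^\infty(I)$ for which the elements $\Ad_{g(s)}L$, $s\in I$, span $\g$.}
\medskip

To prove it, fix a subinterval $I'$ and the value of $g$ at its left end. Suppose that $\mu\in\g^*$ annihilates $\Ad_gL$ on $I'$ for all $u\in C_c^\infty(I')$. Let $U$ be the space of all $Y\in\g$ such that $\mu(\Ad_gY)=0$ on $I'$ for all these $u$. For $Y\in U$, differentiation gives $\mu(\Ad_g[A,Y])=0$. A narrow spike added to $u$ changes $u(s)$ by one and changes $g(s)$ as little as we like. Therefore $[L,Y]\in U$. Moreover, if $[A,Y]\equiv\pm k_iZ$ modulo $U$ with $0\le i\le m$, then $Z\in U$.

We start from $L_{n-1,n}\in U$. Suppose that $i\geq1$ and $L_{i'n}\in U$ for all $i'\ge i$. Then $L_{i,n-1}=\pm[L,L_{in}]\in U$, and (\ref{com}) gives $[A,L_{in}]\equiv\pm k_{i-1}L_{i-1,n}$. By induction $U$ contains all $L_{in}$, and hence all $L_{i,n-1}$. Next suppose that $2\le j\le n-1$ and that $U$ contains all $L_{ij'}$ with $j'\ge j$. Then $[A,L_{ij}]\equiv\pm k_{j-1}L_{i,j-1}$, so $U$ contains all $L_{i,j-1}$. Thus $U=\g$ and $\mu=0$.

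Finally, cut $I$ into $d$ pieces and choose $u$ on them from left to right. As long as the span obtained so far is not $\g$, the next piece can be made to enlarge it. This proves the spanning property.

\bigskip

We now construct the local motion. The elements $v_j=\nabla^jL$ are polynomials in the curvatures and their derivatives, and $D^j\Ad_gL=\Ad_gv_j$. Regard them as columns in the basis $L_{ij}$, and for $J\ge d-1$ put
\[
\Gamma=\sum_{j=0}^Jv_jv_j^{T},\qquad \Delta_J=\det\Gamma .
\]
Then $\Delta_J\ne0$ exactly where $v_0,\dots,v_J$ span $\g$.

The polynomial $\Delta_J$ is not zero. Indeed, take all $k_i=1$ for $i\le m$, and approximate the function $u$ of the spanning property uniformly by a polynomial. Spanning is an open condition, so the $d$ components of $\Ad_gL$ are linearly independent analytic functions. Their Wronskian cannot vanish identically.

Let $\kappa_\sigma=F$ be any system of $m$ equations with $F$ local in $\kappa$, and let $F\cdot L=\sum_{i\le m}F_iL_i$. Where $\Delta_J\neq0$, define
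\begin{gather}
f_{J+1}=D^{J+1}u,\qquad f_j=v_j^T\,\Gamma^{-1}\big(F\cdot L-f_{J+1}v_{J+1}\big)\quad(0\le j\le J), \label{f}\\
X=\sum_{j=1}^{J+1}\ \sum_{i=0}^{j-1}\big((-D)^if_j\big)\,v_{j-1-i}. \label{X}
\end{gather}
By (\ref{f}) we have $\sum_{j=0}^{J+1}f_jv_j=F\cdot L$. When $\nabla$ is applied to (\ref{X}), the inner sum telescopes to $f_jv_j-((-D)^jf_j)L$. Therefore
\[
\nabla X=F\cdot L-\Big(\sum_{j=0}^{J+1}(-D)^jf_j\Big)L .
\]
So $X$ is a local inextensible motion, and it induces
\begin{equation}
\kappa_\sigma=F,\qquad u_\sigma=-(-D^2)^{J+1}u+H,\qquad H=-\sum_{j=0}^{J}(-D)^jf_j . \label{tri}
\end{equation}

Each $f_j$ has order at most $J+1$ in $u$, so $H$ has order at most $2J+1$ in $u$. For a given smooth periodic solution $\kappa(s,\sigma)$, the second equation is thus a semilinear parabolic equation on a circle. For smooth initial data with $\Delta_J\ne0$ everywhere, it has a unique smooth solution for a short time \cite[Ch.~3]{HEN}. The compatible equations $g_s=gA$, $g_\sigma=gX$ then determine the moving curve. Since $A$ and $X$ have a common period $\ell$, the element $g(s+\ell,\sigma)g(s,\sigma)^{-1}$ is constant. In particular a closed curve stays closed.

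Suitable initial data exist whenever $\kappa(\cdot,0)$ is analytic and none of its components vanishes identically. Take for $u$ a trigonometric polynomial close to the function in the spanning property. By analyticity the derivatives of $\Ad_gL$ span $\g$ at each point. By compactness a single $J$ serves for all points. We have proved the following.

\medskip\noindent
\textbf{(A)} \emph{In $V_{m+2}$, with any signature, every system $\kappa_\sigma=F$ of $m$ local evolution equations is induced on the first $m$ curvatures by the local motion (\ref{X}). This motion is defined off the zero set of the nonzero polynomial $\Delta_J$. Given a smooth periodic solution $\kappa$ and an initial curve with curvatures $\kappa(\cdot,0)$ and $u$, where $u$ is periodic and $\Delta_J\ne0$, the moving curve exists uniquely for a short time. It stays closed if it starts closed. Such initial curves exist, for some $J$, for all analytic initial data with no identically vanishing component.}
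\medskip

If $F$ is polynomial, the velocity is rational. For $n=3$ the components of $\Ad_gL$ are the Pl\"ucker coordinates of the tangent line. So the analytic curves excluded for every $J$ are those whose tangents belong to a linear line complex, for instance plane curves and circular helices.

\bigskip

We turn to closed curves and long times. Assume that $\epsilon_1=\dots=\epsilon_{n-1}=1$. We allow Euclidean space $E_n$ ($\epsilon_n=1$) with $n\ge3$, and Minkowski space $M_n$ ($\epsilon_n=-1$) with $n\ge4$. In both cases $\pi_1(G)=\mathbb Z/2$. Let $C$ be a compact convex subset of a Banach space. Let $z\mapsto\kappa_z$ be a smooth map from a neighbourhood of $C$ to the continuous $\ell$-periodic functions, with $k_1\cdots k_m\not\equiv0$ for each $z\in C$. We look for a last curvature, depending smoothly on $z$, that closes the curve.

A \emph{control} is a function $u\in C_c^\infty(0,N\ell)$, where $N$ is a positive integer. Solve (\ref{sf}) with curvatures $(\kappa_z,u)$ and $g(0)=1$, and put $\Phi_z(u)=g(N\ell)$. For the concatenation of two controls we have $\Phi_z(u*u')=\Phi_z(u)\Phi_z(u')$. Also
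\begin{equation}
\delta\Phi_z\,\Phi_z^{-1}=\int_0^{N\ell}\delta u\;\Ad_gL\,ds . \label{var}
\end{equation}
Call $u$ \emph{regular} if this differential is onto, that is, if $\Ad_gL$ spans $\g$. A concatenation with a regular factor is regular.

First fix $z\in C$, and let $S$ be the set of values of $\Phi_z$ on regular controls. It is open, it is nonempty by the spanning property, and it is stable under multiplication by any $\Phi_z(u)$. We claim that $1\in S$.

Let $T$ be the closure of the set of linear parts of all $\Phi_z(u)$. It is a closed semigroup. For $u=0$ the vector $e_n$ is constant, so the linear part of $\Phi_z(0)$ lies in the compact group $SO(n-1)$. Its inverse therefore belongs to $T$. Hence $T$ contains the linear part $1+tY+O(t^2)$ of $\Phi_z(tu)\Phi_z(0)^{-1}$ for all real $t$. Replacing $t$ by $t/j$, taking $j$th powers and letting $j\to\infty$, we get $\exp tY\in T$.

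By (\ref{var}), these $Y$ fill the span of the rotations or boosts in the planes $(e_{n-1}(s),e_n)$. The vectors $e_{n-1}(s)$ span $e_n^\perp$, because by (\ref{sf}) a constant vector orthogonal to them is also orthogonal to $e_{n-2},\dots,e_1$ where $k_1\cdots k_m\ne0$. So the $Y$ include all $L_{in}$ with $i\ge1$, and these generate the linear part of $G$. Thus $T$ is this whole group. Since $S$ is open, every linear part occurs in $S$.

It follows that the set $\Lambda$ of translations in $S$ is a nonempty open additive semigroup. The change $u\to-u$ shows that $\Lambda$ is invariant under reflection in $e_n^\perp$. So it contains a nonzero vector $\xi\in e_n^\perp$. Take elements of $S$ with linear parts $R$ and $R^{-1}$, and place the translation $j\xi$ between them. The product is the translation by $jR\xi$ plus a vector independent of $j$.

The orbit of the spacelike vector $\xi$ contains a basis together with its negatives. For large $j$ we thus obtain finitely many points of $\Lambda$ with $0$ in the interior of their convex hull. As $\Lambda$ is open, we may take these points rational. A nontrivial combination of them with nonnegative integer coefficients then vanishes. Hence $0\in\Lambda$, which proves the claim.

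Call a compact convex set $C'\subset C$ \emph{good} if on a neighbourhood of $C'$ there is a smooth family $a(z)$ of regular controls with $\Phi_z(a(z))=1$, all lying in one finite dimensional space. Points are good, by the claim and the implicit function theorem.

Such a family extends to a smooth family $a(z,h)$, for $z$ near $C'$ and $h$ in a neighbourhood $\mathcal N$ of $1\in G$, with
\[
a(z,1)=a(z),\qquad \Phi_z(a(z,h))=h .
\]
Indeed, by compactness (\ref{var}) is onto on one finite dimensional space of variations for all $z\in C'$. Restrict $\Phi_z$ to the directions given by its right inverse of least norm, and apply the inverse function theorem with parameters. The controls $a(z,h)$ are regular.

Next let $\varphi$ be a continuous affine function, and suppose that both halves $C'\cap\{\varphi\le0\}$ and $C'\cap\{\varphi\ge0\}$ are good, with families $a$ and $b$. We show that $C'$ is good. We may assume that $C_0=C'\cap\{\varphi=0\}$ is nonempty. After replacing $a$ and $b$ by repetitions of themselves, we may also assume that they have the same length and the same $\mathcal N$.

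For $z$ in a convex neighbourhood of $C_0$ and $0\le t\le1$, put
\[
c(z,t)=(1-t)a(z)+tb(z),\qquad \eta(z,t)=\Phi_z(c(z,t))^{-2}.
\]
This is a family of loops in $G$ based at $1$. Each loop is a square, hence contractible, and $z$ ranges over a convex set. So there is a smooth homotopy $\eta_r(z,t)$ with $\eta_0=1$, $\eta_1=\eta$ and $\eta_r=1$ at $t=0,1$. For a large even $K$ and all $z$ near $C_0$, the elements
\[
h_i=\eta_{(i-1)/K}^{-1}\,\eta_{i/K},\qquad i=1,\dots,K,
\]
lie in $\mathcal N$. Their product is $\eta$. Consequently the two controls
\begin{equation}
c*c*a(z,h_1)*\dots*a(z,h_K),\qquad b(z,h_1)*\dots*b(z,h_K)*c*c \label{words}
\end{equation}
are regular and satisfy $\Phi_z=1$ for all $t$.

Write repetitions as powers. As $t$ goes from $0$ to $1$, the first control deforms $a^{K+2}$ into $b^2*a^K$, and the second deforms $b^K*a^2$ into $b^{K+2}$. Apply the first deformation $K/2$ times to blocks of $a^{2K}$, from left to right. This gives $b^K*a^K$. Then apply the second $K/2$ times to reach $b^{2K}$.

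Make each step stationary near its ends, and run the whole deformation while $\varphi(z)$ goes from $-\delta$ to $\delta$. Use $a^{2K}$ where $\varphi\le-\delta$ and $b^{2K}$ where $\varphi\ge\delta$. For small $\delta$ this defines the required family near $C'$.

Finally, suppose that $C$ is not good. Since $C$ is compact and metric, there is a sequence of continuous affine functions $\varphi_j$ such that any two points of $C$ are strictly separated by some hyperplane $\varphi_j=0$. Cut $C$ by these hyperplanes in turn, each time keeping a half that is not good. The nested halves shrink to a point. That point is good, so the small halves are good too, a contradiction. We have therefore proved the following.

\medskip\noindent
\textbf{(B)} \emph{In $E_{m+2}$ with $m\ge1$, and in $M_{m+2}$ with $m\ge2$, for every family $\kappa_z$, $z\in C$, as above there are an integer $N$ and smooth $N\ell$-periodic functions $u_z$, depending smoothly on $z$, such that the curve with curvatures $(\kappa_z,u_z)$ is closed, with period $N\ell$, for all $z\in C$.}
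\medskip

Take $C=[0,\sigma_0]$ and $z=\sigma$. Then every smooth periodic solution of any system, with $k_1\cdots k_m\not\equiv0$ at each time, is carried by a closed inextensible curve on the whole time interval.

Take instead $z=\kappa$ and $C=\{k_i\ge\delta,\ \|\kappa\|_{H^1}\le R\}$ with $\delta>0$. This set is compact in the uniform norm. Then (B) assigns a closed curve to each state, independently of the equation. So commuting flows become commuting flows of closed curves, and solutions periodic in time give motions periodic in time.

After adding constants, every solution bounded in $H^1$ lies in such a set. For smooth periodic solutions of the KdV, mKdV and NLS hierarchies this bound follows from the conserved mass and energy. These solutions are thus realized for all time by closed curves. The KdV and mKdV hierarchies are realized in $E_3$. The NLS hierarchy, through its real and imaginary parts, is realized in $E_4$ and by closed spacelike strings in $M_4$.

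The curves in (A) can also be taken closed in these spaces. Start from a regular control with $\Phi=1$ and from $d$ variations on which (\ref{var}) is bijective. Approximate all of them uniformly by trigonometric polynomials. The inverse function theorem restores $\Phi=1$ and gives a regular analytic $u$. Hence $\Delta_J\ne0$ everywhere for some $J$.

\bigskip

We now return to the dimension used in \cite{GUR}. Let $n=m+1\ge2$, with any signature, so that all the curvatures are prescribed by $k_{i,\sigma}=F_i$. Let $\Omega$ be the set of values of $k,Dk,D^2k,\dots$ with $k_1,\dots,k_{n-2}>0$ (with $k_1>0$ if $n=2$). We assume that $F$ is local and real analytic on $\Omega$, of order at most $r$, where $r\ge1$.

Give the curve an arbitrary parameter $y$, and put $\nu=ds/dy$. The jets of curves with curvatures in $\Omega$ form a connected set, with analytic coordinates $y,g,\nu,\nu_y,\dots,k,Dk,\dots$. Consider the $\g$-valued Lagrangian
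\[
\mathcal L=\nu\,\Ad_g(F\cdot L).
\]
Its Euler--Lagrange expression is analytic, so it vanishes identically once it vanishes on an open set. This happens in each of the following three cases.

(i) Suppose that (\ref{zc}) has a local solution on some open subset of $\Omega$. Then $\mathcal L$ is a total derivative there.

(ii) Suppose that (\ref{zc}) has a periodic solution along every closed curve $C^\infty$-close to one closed curve with curvatures in $\Omega$. This is necessary if these curves are to stay closed. Then $\oint\mathcal L\,dy=0$ for all of them, and their jets fill an open set.

(iii) Suppose that $n=3$ and that (\ref{zc}) has a periodic solution for all periodic curvatures in $\Omega$. In this dimension $\g$ has a nondegenerate invariant form $B$, the exterior product of rotations (as bivectors) with translations. Take a helix $g=\exp sA_0$, $0\le s\le1$, with $k>0$ and $\tau\ne0$, and deform it away from its ends. The curvatures extend periodically, so
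\[
\int\mathcal L\,dy=(\Ad_{\exp A_0}-1)X(0).
\]
This is $B$-orthogonal to $A_0$. Hence $B(A_0,\mathcal L)$ has zero Euler--Lagrange expression. The elements $Z\in\g$ for which $B(Z,\mathcal L)$ has this property form an $\Ad$-invariant subspace, that is, an ideal. An ideal containing $A_0$ is all of $\g$.

A Lagrangian with zero Euler--Lagrange expression is a total derivative near each jet \cite[Thm.~4.7]{OLV1}. So locally $\mathcal L=D_yY$. Comparing highest derivatives shows that $Y$ does not depend on $\nu,\nu_y,\dots$, and has order less than $r$ in $k$. The term free of $\nu$ gives $\partial Y/\partial y=0$. Thus
\begin{equation}
DY=\Ad_g(F\cdot L),\qquad Y=Y(g,k,\dots,D^{r-1}k), \label{Y}
\end{equation}
and by analyticity this holds for all values of $D^rk$.

A function with $DY=0$ cannot depend on the curvatures. It is then annihilated by all the left invariant fields $L_i$, which generate $\g$, so it is constant. Local solutions of (\ref{Y}) therefore differ by constants. Since $\Omega$ is convex, they continue to a global solution once $G$ is replaced by its universal cover.

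For each $h$ the difference $Y(hg,\cdot)-\Ad_hY(g,\cdot)$ is a constant $\beta(h)$. With $X=Y(1,\cdot)$ we get
\[
Y=\Ad_gX+\beta(g),\qquad \beta(hg)=\beta(h)+\Ad_h\beta(g).
\]
The differential $\theta$ of the cocycle $\beta$ at $1$ is a derivation of $\g$, and (\ref{Y}) becomes $F\cdot L=\nabla X+\theta(A)$.

Every derivation of $\g$ is an inner one plus a multiple of the projection onto the translations. To see this, note that a derivation preserves the translations. They form the radical for $n\ge3$ and the derived algebra for $n=2$. For $n\ge3$, by Whitehead's lemma we can subtract an inner derivation so that $\theta$ kills the rotations. By Schur's lemma $\theta$ is then a scalar on the translations.

For $n=2$ we can arrange that $\theta L_1=\alpha L_1$. On the translations this gives $[\theta,L_1]=\alpha L_1$. Multiplying by $L_1$ and taking the trace gives $\alpha=0$. So on the translations $\theta$ is a combination of the identity and $L_1$, as required.

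An inner derivation contributes $[Z,A]=-\nabla Z$, which can be absorbed in $X$. Hence, in each of the three cases,
\begin{equation}
F\cdot L=\nabla X+cL_0,\qquad X\mbox{ local on }\Omega,\quad c\in\mathbb R. \label{main}
\end{equation}
In case (iii), subtract the periodic solution along the helix from $X$, pair with $A_0$, and integrate over a period. This gives $cB(A_0,L_0)=\pm c\tau=0$, so $c=0$.

The extra term has a simple meaning. Let $Q$ be the translation whose components are those of the position vector $x$ in the frame. Then $\nabla Q=L_0$. So $X+cQ$ solves (\ref{zc}), and it is periodic on closed curves.

The case $c\neq0$ does occur. Let each point move with velocity equal to the position of its centre of curvature,
\begin{equation}
x_\sigma=x+\frac{\epsilon_1\epsilon_2}{k_1}\,e_2 . \label{exc}
\end{equation}
By (\ref{sf}), $x_{\sigma s}$ has no $e_1$ component, so this motion is inextensible. A dilation does not turn the frame, so its generator is $Q$ plus a local function. It therefore induces a local equation $k_\sigma=F^*$ satisfying (\ref{main}) with $c=1$. In the notation of \cite{GUR} this equation is
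\[
k_\sigma=\epsilon\Big[\Big(\frac1k\Big)_{ss}-\frac{\tau^2}{k}\Big],\qquad \tau_\sigma=\epsilon\Big(\frac{\tau}{k^2}\Big)_{ss}+\tau .
\]

No local motion induces $F^*$. Otherwise $L_0=\nabla X$ with $X$ local. Comparing highest derivatives, $X$ would be constant, with $[L_0,X]=L_0$. But $[L_0,X]$ is a translation orthogonal to the first axis. We arrive at the following classification.

\medskip\noindent
\textbf{(C)} \emph{Let $n=m+1$, and let $F$ be analytic on $\Omega$. If (i) or (ii) holds, then $F=F^{\rm loc}+cF^*$, where $c$ is a unique constant and $F^{\rm loc}$ is induced by a local motion on all of $\Omega$. Conversely, for every such $F$, equation (\ref{zc}) has a periodic solution along every closed curve with curvatures in $\Omega$. In $V_3$, with any signature, a periodic velocity inducing $F$ exists for all periodic $k>0$ and $\tau$ if and only if $F$ is induced by a local motion.}
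\medskip

It remains to see which soliton equations satisfy (\ref{main}). Call such $F$ \emph{realizable}. They form a vector space. This space is invariant under the substitution $D^jk_i\to\rho^{j+1}D^jk_i$, $\rho>0$, because rescaling the translations is an automorphism of $\g$. Give $k_i$ and $D$ weight one. Then each weight component of a realizable polynomial is realizable.

Consider $m$ uncoupled KdV equations, $F_i=D^3k_i+6k_iDk_i$. If they were realizable, so would be $F_i=2k_iDk_i$. Comparing highest derivatives in (\ref{main}) gives $X=\sum k_i^2L_i+X_0$ with $X_0$ constant, and then $[A,X]+cL_0=0$. The quadratic part of this identity is $k_1^2[L_0,L_1]=0$, which is false. So the dimension in (A) cannot be lowered, for any $m$ and any signature.

For $n=2$ put $\epsilon=\epsilon_1\epsilon_2$, and let $w,p$ be the translation components of $X$. Then (\ref{main}) reads
\begin{equation}
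F=D^2p+D(kw),\qquad Dw=\epsilon kp-c . \label{pl}
\end{equation}
If $F$ is a polynomial, so is $X$. Indeed, by (\ref{main}) the derivative of $X$ with respect to its highest variable is a polynomial. We can subtract a polynomial from $X$ to lower its order, and repeat.

Let $F=D^Nk+\cdots$ now be realizable and of pure weight $N+1$, with $N\ge2$. Then we may take $p$ and $w$ of weight $N-1$, and $c=0$. Denote parts of degree $j$ by a subscript $j$. From (\ref{pl}),
\begin{equation}
p_1=D^{N-2}k,\quad F_2=D^2p_2,\quad F_3=D^2p_3+\epsilon D(kq),\quad Dq=kp_1 , \label{deg}
\end{equation}
where $q=\epsilon w_2$, and $kp_2$ is a total derivative. The last equation in (\ref{deg}) forces $N$ to be odd.

We use the symbolic representation, which replaces $D^{i}k\,D^{j}k\cdots$ by the symmetrization of $\xi_1^i\xi_2^j\cdots$. A cubic polynomial is a total derivative exactly when its symbol vanishes on the plane $\xi_1+\xi_2+\xi_3=0$. The symbol of $q$ is $(\xi_1^{N-2}+\xi_2^{N-2})/2(\xi_1+\xi_2)$. At $(1,-1,0)$ the symbol of $kq$ is therefore $N/6$, so $kq$ is not a total derivative.

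Consider the mKdV flow
\[
F=(D^2+aDkD^{-1}k)^{(N-1)/2}Dk .
\]
Its cubic part equals $aD(kq)$ modulo the image of $D^2$. By (\ref{deg}), it can be realizable only if $a=\epsilon$. In particular ($a=0$) no linear equation $k_\sigma=D^Nk$ with $N\ge2$ is realizable.

Now let $F=D^Nk+f$, where $N\ge2$ and $f\ne0$ is a polynomial of lower order with no constant or linear terms. Assume that $F$ is homogeneous when $k$ has some weight $\lambda>0$, and that it has a nontrivial polynomial symmetry. By the theorem of Sanders and Wang \cite{SW1}, \cite[Thm.~9]{MNW}, after a complex rescaling of $k$ it commutes with one of ten equations, which has the same $\lambda$. A symmetry of such an equation is determined by its linear part \cite[Thm.~2]{MNW}.

If $\lambda\ne1$, then $D^Nk$ is by itself a weight component of $F$ in our grading, so $F$ is not realizable. This excludes the whole KdV hierarchy. The six equations with $\lambda=1$ are mKdV and the following five, listed with their orders $N_0$ and their quadratic symbols $\psi$ up to constant factors. Here $\xi_3=-\xi_1-\xi_2$.
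\[
\begin{array}{lcl}
 & N_0 & \psi\\
\mbox{Burgers} & 2 & \xi_3\\
\mbox{potential KdV} & 3 & \xi_1\xi_2\\
\mbox{potential Sawada--Kotera} & 5 & \xi_1\xi_2(\xi_1^2+\xi_2^2)\\
\mbox{potential Kaup--Kupershmidt} & 5 & \xi_1\xi_2(2\xi_1^2+3\xi_1\xi_2+2\xi_2^2)\\
\mbox{Kupershmidt} & 5 & \xi_1\xi_2\xi_3^2
\end{array}
\]

Put $G_j=(\xi_1+\xi_2)^j-\xi_1^j-\xi_2^j$. Commutation shows that the symbol of $F_2$ is a nonzero multiple of $\psi G_N/G_{N_0}$. For odd $j$, $G_j$ is symmetric in $\xi_1,\xi_2,\xi_3$. By (\ref{deg}) and the exactness of $kp_2$, realizability thus requires the cyclic sum of $\psi/(\xi_3^2G_{N_0})$ to vanish.

For Burgers this sum is $3/(2\xi_1\xi_2\xi_3)$. In the other cases the symmetric factor $G_{N_0}$ may be dropped. For the three potential equations $\psi(1,-1)\ne0$, so exactly one term of the sum has a double pole along $\xi_3=0$. For the Kupershmidt equation the sum is $\xi_1\xi_2+\xi_2\xi_3+\xi_3\xi_1$. None of these vanishes. Only the mKdV flows with $a=\epsilon$ remain, and they are known to be local motions \cite{GP,GUR}.

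Finally, take $n=3$ and restrict (\ref{main}) to $\tau\equiv0$. Reflection in $e_3^\perp$ then fixes $A$. Projecting onto its fixed subalgebra shows that $F_1|_{\tau\equiv0}$ is realizable in $V_2$. For the AKNS flows of order $N\ge2$ used in \cite{GUR}, this restriction is $D^Nk$, which is not realizable. The same argument shows that the motion in (A) for the KdV equation must be singular at some plane curves. Collecting these facts gives our last result.

\medskip\noindent
\textbf{(D)} \emph{For every $m$ and every signature, there is a system of $m$ soliton equations for which neither (i) nor (ii) holds in $V_{m+1}$. Among the scalar equations covered by the Sanders--Wang theorem, the realizable ones in $V_2$ are exactly the mKdV flows with $a=\epsilon$. No AKNS flow of order at least two for $(k,\tau)$ satisfies (i), (ii) or (iii) in $V_3$.}
\medskip

We have shown that the correspondence between soliton equations and moving curves holds with local velocities, and with closed curves, in dimension $m+2$. In dimension $m+1$ it fails in general, and (C) describes what survives. The nonlocal construction of \cite{GUR} remains valid for open arcs.

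Three limits of these results should be noted. The equation for the last curvature in (\ref{tri}) is parabolic, and we do not claim that it is integrable or globally solvable. The commuting flows obtained from (B) exist for all time, but we do not claim that they are local or that the curves are embedded. The negative statements in (D) concern equations whose unknowns are the curvatures themselves. They do not exclude realizations through a substitution such as Hasimoto's, or in other geometries.

\end{document}
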